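\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RAV}{\mathrm{RAV}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}

\title{\textbf{Concavity for Truthfulness: A Short Analysis of the
Random-Anchor Volume Mechanism}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Random-Anchor Volume mechanism places $k$ facilities on the real line
using locations reported by strategic agents. Aziz, Mackenzie, and Suzuki
(2026), who introduced it, showed that it is strategyproof in expectation
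exactly when $k\le3$, and that it approximates the optimal social cost within
a factor $4(k-1)$ when $k\ge2$.

We give shorter, self-contained proofs of both theorems, starting from a
formula for the effect of inserting a point into a product of gaps. For three
facilities, a direct concavity comparison replaces the original derivative
analysis of a piecewise cubic. For four or more facilities, one construction
treats every $k$ at once and ends in the inequality $(k-2)^3>3(k-2)+1$.
\end{abstract}

\section*{Generative AI disclosure}

This paper, including its proofs, was written by an AI system. No step relies
on a computer calculation.

\tableofcontents

\section{Introduction}\label{sec:intro}

A planner wants to open $k$ facilities on a line, close to the $n$ agents who
will use them. Each agent travels to her nearest facility, and only she knows
her location. If payments are ruled out, the placement rule must itself make
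honest reporting optimal. How much total distance this requirement adds is a
basic question of approximate mechanism design without money~\cite{PT}.

With one facility it adds nothing, because the median rule is both optimal and
strategyproof~\cite{Moulin}. With two, the randomized Proportional Mechanism of
Lu, Sun, Wang, and Zhu~\cite{Lu} loses a factor of at most $4$. For three, a
factor independent of $n$ was found only in 2026, when Aziz, Mackenzie, and
Suzuki~\cite{AMS} introduced the Random-Anchor Volume mechanism $\RAV_k$. It
opens one facility at a uniformly random report and draws the other $k-1$
together, weighting each outcome by the product of the gaps between
neighboring facilities. The rule is much easier to state than it has been to
analyze, and our aim is to simplify the analysis.

\subsection{Our contribution}

We reprove both main theorems of~\cite{AMS} in full.

\begin{mainthm}[Truthfulness boundary~\cite{AMS}]\label{thm:boundary}
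The mechanism $\RAV_k$ is strategyproof in expectation if and only if $k\le3$.
\end{mainthm}

\begin{mainthm}[Social cost~\cite{AMS}]\label{thm:approx}
If $k\ge2$, then $\E[\SC(\bx,\RAV_k(\bx))]\le4(k-1)\OPT_k(\bx)$ on all profiles
$\bx$.
\end{mainthm}

The hardest part is truthfulness for $k=3$. It comes down to showing that a
certain function of an agent's report is largest at her true location.
In~\cite{AMS} this takes estimates of three one-sided derivatives, an
application of the AM--GM inequality, and third derivatives on two intervals.
Our main new step removes all of these. We subtract a piecewise linear
function, which leaves two terms, and each is bounded by its truthful value in
a line or two (Section~\ref{sec:peak}). The supporting geometric inequalities
also get new proofs, with no enumeration of the positions of the points.

For $k\ge4$, the original proof evaluates a four-facility instance through
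exact geometric sums and numerical bounds, and then inducts on $k$. We isolate
a criterion for manipulability and check it for all $k\ge4$ with one limit.
For Theorem~\ref{thm:approx} we follow the original plan, shortened by the
insertion formula and a more symmetric choice of charges.

\subsection{Related work}

The closest work is~\cite{AMS}, and we keep several of its ideas. These are the
conditioning on the anchor, the grouping of the incentive constraint into
triples, the grouping of the social cost into sets of $k+1$ agents, and the
shape of the manipulable profile. Lemma~\ref{lem:peak} is equivalent to the
cyclic compensation lemma of that paper. Lemma~\ref{lem:four} and
inequality~\eqref{eq:centre} are its four-point exchange and one-centre product
bound. We prove all of these here.

Ma and Peng~\cite{MP} use a grouping into triples, together with Ptolemy's
inequality, to show that their two-facility Global Pair mechanism is truthful.
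Jia~\cite{Jia} studies the gap-product rule without an anchor. He proves that it
has ratio $2k$, is truthful for $k=2,3$, and is manipulable for $k\ge4$. His
three-facility proof deletes reports one at a time and verifies, by separate
certificates for different kinds of deviation, inequalities involving up to
four witness reports. The anchored lottery is a limit of his as many agents
gather at one point, so this is a second route to the truthfulness of
$\RAV_3$. We neither use nor reprove his theorem.

As noted in~\cite{AMS}, gap products are Gram determinants, so the second stage
of $\RAV_k$ is a form of volume sampling~\cite{DRVW}. In that language our
insertion formula is the familiar rule ``base times height,'' and the first
inequality in~\eqref{eq:centre} is a case of Koteljanskii's
inequality~\cite[Sec.~7.8]{HJ}. No linear algebra is needed below. The
survey~\cite{Survey} covers the wider literature.

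\paragraph{Road map.}
Sections~\ref{sec:model} and~\ref{sec:mechanism} give the definitions and the
insertion formula. Section~\ref{sec:sp} treats three facilities,
Section~\ref{sec:approx} bounds the social cost, and Section~\ref{sec:boundary}
finishes the proof of Theorem~\ref{thm:boundary}.

\section{Preliminaries}\label{sec:model}

A \emph{profile} $\bx\in\R^n$ lists the locations of the agents
$N=\{1,\dots,n\}$. For $T\subseteq N$, we write $\bx_T$ for the list of
locations of the agents in $T$. If facilities open at the points of $F$, an
agent at $v$ pays $d(v,F):=\min_{f\in F}|v-f|$. The \emph{social cost} is
$\SC(\bx,F):=\sum_i d(x_i,F)$, and $\OPT_k(\bx)$ is its minimum over all
$F\subseteq\R$ with $1\le|F|\le k$.

A randomized mechanism turns reported locations into a random set of at most
$k$ facilities. It is \emph{strategyproof in expectation}, or \emph{truthful},
if reporting her true location minimizes each agent's expected cost whatever
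the others report. Otherwise it is \emph{manipulable}.

For a list $Y$ of reports, $\binom Yj$ denotes its sublists of length $j$.
Equal reports of different agents count as different entries.

\section{The Random-Anchor Volume mechanism}\label{sec:mechanism}

The \emph{volume} of a list $F$ with sorted entries $z_0\le\dots\le z_j$ is
\[
  \Delta(F):=(z_1-z_0)(z_2-z_1)\cdots(z_j-z_{j-1}).
\]
A single point has volume $1$, and a list with a repeated entry has volume $0$.
We join lists with commas and abbreviate $\Delta_0(S):=\Delta(0,S)$.

\paragraph{Description of $\RAV_k$.}
Draw an \emph{anchor} $a\in N$ uniformly. Then draw a set
$S\subseteq N\setminus\{a\}$ of $k-1$ agents with probability proportional to
$\Delta(x_a,\bx_S)$, and open facilities at $x_a$ and $\bx_S$. If the total
weight is zero, there are fewer than $k$ distinct reports, and the
\emph{fallback rule} opens a facility at each of them.

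\subsection{Inserting a point}

Let $F$ be a nonempty list. For $v\notin F$, let $\ell_-$ and $\ell_+$ be the
distances from $v$ to the nearest points of $F$ on its left and right, with
value $\infty$ if there is no such point. Put
\[
  R(v,F):=\Bigl(\frac1{\ell_-}+\frac1{\ell_+}\Bigr)^{-1},
\]
and put $R(v,F):=0$ for $v\in F$.

\begin{lemma}[Insertion formula]\label{lem:insert}
We have $\Delta(F,v)=\Delta(F)\,R(v,F)$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\frac12d(v,F)\le R(v,F)\le d(v,F)$, and $R(v,F)=d(v,F)$ if $F$ lies on
one side of $v$;
\item adding points to $F$ cannot increase $R(v,F)$;
\item $R(\cdot,F)$ is concave on every interval with no point of $F$ in its
interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Between consecutive points $f<f'$ of $F$ we have
$R(v,F)=(v-f)(f'-v)/(f'-f)$, and inserting $v$ replaces the factor $f'-f$ by
$(v-f)(f'-v)$. Beyond either end of $F$ we have $R(v,F)=d(v,F)$, and inserting
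$v$ adds a gap of this length. This proves the formula and~(iii). Parts~(i)
and~(ii) are immediate from the definition of $R$.
\end{proof}

\section{Strategyproofness of \texorpdfstring{$\RAV_3$}{RAV3}}\label{sec:sp}

\begin{theorem}\label{thm:three}
No agent can lower her expected cost under $\RAV_3$ by misreporting.
\end{theorem}

\subsection{The incentive constraint for a fixed anchor}\label{sec:fixed}

This subsection applies to every $k\ge2$. Consider an agent at $t$ who may
report $r$ instead. The choice of anchor ignores the reports, so it is enough
to compare her two costs for each anchor separately. If she is the anchor, or
the anchor reports $t$, then the truth costs her nothing. Otherwise, translate
and reflect the line so that the anchor is at $0$ and $t>0$.

Let $Y$ list the other $n-2$ reports, and let $c(S):=d(t,\{0\}\cup S)$ be her
cost when the reports $S$ are selected. With the notation of~\cite{AMS}, set
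\begin{align*}
  Z&:=\sum_{S\in\binom Y{k-1}}\Delta_0(S),&
  A&:=\sum_{S\in\binom Y{k-1}}\Delta_0(S)\,c(S),\\
  U(v)&:=\sum_{S\in\binom Y{k-2}}\Delta_0(v,S),&
  B(v)&:=\sum_{S\in\binom Y{k-2}}\Delta_0(v,S)\,c(v,S).
\end{align*}
If $Z=0$, a facility always opens at her report, by the lottery or by the
fallback rule, and again the truth costs nothing. If $Z>0$, reporting $v$ has
expected cost $(A+B(v))/(Z+U(v))$. Since $B(t)=0$, reporting $t$ is at least as
good as reporting $r$ exactly when
\begin{equation}\label{eq:ic}
  A\bigl(U(r)-U(t)\bigr)\le B(r)\bigl(Z+U(t)\bigr).
\end{equation}
As $B(r)U(t)\ge0$, a sufficient condition is
\begin{equation}\label{eq:suff}
  AU(r)-ZB(r)\le AU(t)-ZB(t).
\end{equation}

\subsection{Reduction to three reports}

Now let $k=3$. For $x,y,z\in\R$, define
\[
  G_{xyz}(v):=\sum_{\mathrm{cyc}}
  \Delta_0(v,x)\,\Delta_0(y,z)\,\bigl(c(y,z)-c(v,x)\bigr),
\]
where the sum is over the three cyclic shifts of $(x,y,z)$. Let $x,y,z$ run
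independently over the entries of $Y$. Each shift then counts every pair of
entries twice, and $\Delta_0(y,y)=0$, so
\[
  \sum_{x,y,z\in Y}G_{xyz}(v)=6\bigl(AU(v)-ZB(v)\bigr).
\]
Hence~\eqref{eq:suff}, and with it Theorem~\ref{thm:three}, follows from the
next lemma.

\begin{lemma}[Peak at the true location]\label{lem:peak}
For all $x,y,z,r\in\R$, we have $G_{xyz}(r)\le G_{xyz}(t)$.
\end{lemma}

\subsection{Two inequalities for volumes}

Given $x,y,z\in\R$, write
\[
  P(v):=\Delta_0(v,x)\Delta_0(y,z),\qquad
  Q(v):=\Delta_0(v,y)\Delta_0(x,z)+\Delta_0(v,z)\Delta_0(x,y).
\]
By Lemma~\ref{lem:insert}, $\Delta_0(v,u)=|u|\,R(v,\{0,u\})$. As a function of
$v$, this is concave on any interval whose interior avoids $0$ and $u$, and it
is affine with slope $|u|$ for $v\ge\max\{0,u\}$. We need two lower bounds
on~$Q$.

\begin{lemma}[Four-point inequality]\label{lem:four}
$Q(v)\ge P(v)$ for all $v\in\R$.
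\end{lemma}

\begin{proof}
Call a triple of numbers \emph{triangular} if each is at most the sum of the
other two. Nonnegative combinations of triangular triples are triangular. We
show that the following triples are always triangular:
\begin{align*}
  \tau_4&=\bigl(\Delta_0(v,x)\Delta_0(y,z),\ \Delta_0(v,y)\Delta_0(x,z),\
          \Delta_0(v,z)\Delta_0(x,y)\bigr),\\
  \tau_3&=\bigl(|x|\,\Delta_0(y,z),\ |y|\,\Delta_0(x,z),\
          |z|\,\Delta_0(x,y)\bigr),\\
  \tau_2&=\bigl(\Delta_0(y,z),\ |yz|,\ |yz|\bigr).
\end{align*}
Relabeling the four points or reflecting them about $0$ only permutes the
entries of $\tau_4$, so we may assume $v\ge v_0:=\max\{0,x,y,z\}$. At $v=v_0$,
one entry of $\tau_4$ is zero and the other two are equal. From there on,
$\tau_4$ is affine in $v$ with slope $\tau_3$. It therefore suffices to treat
$\tau_3$. The same argument, now with $x\ge\max\{0,y,z\}$ as the variable,
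reduces $\tau_3$ to its slope $\tau_2$. Finally, $\tau_2$ is triangular because
$0\le\Delta_0(y,z)\le|yz|$.
\end{proof}

\begin{lemma}[A piecewise linear lower bound]\label{lem:linear}
Suppose that $x>0$ and $0<\rho\le d(x,\{0,y,z\})$, and let
$L(v):=\rho\min\{v,x\}\,\Delta_0(y,z)$. Then, for all $v\ge0$,
\[
  \rho P(v)=|v-x|\,L(v)\qquad\text{and}\qquad Q(v)\ge L(v).
\]
\end{lemma}

\begin{proof}
The identity holds because $\Delta_0(v,x)=\min\{v,x\}\,|v-x|$. If
$|v-x|\ge\rho$, it gives $L(v)\le P(v)\le Q(v)$. At $v=x$,
Lemma~\ref{lem:insert} gives
\begin{equation}\label{eq:centre}
\begin{aligned}
  Q(x)&=2x\,\Delta_0(x,y)\,R(z,\{0,x\})
       \ge2x\,\Delta_0(x,y)\,R(z,\{0,x,y\})\\
      &=2x\,\Delta_0(x,y,z)
       =2x\,\Delta_0(y,z)\,R(x,\{0,y,z\})\ge L(x).
\end{aligned}
\end{equation}
Thus $Q\ge L$ at the endpoints of $[x-\rho,x]$ and $[x,x+\rho]$. On each of
these intervals $Q$ is concave and $L$ is affine, so $Q\ge L$ there too.
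\end{proof}

\subsection{Proof of Lemma~\ref{lem:peak}}\label{sec:peak}

The function $G:=G_{xyz}$ is symmetric in $x,y,z$, so assume
$c(x)\le c(y)\le c(z)$. Put
\[
  \alpha:=c(x),\qquad \beta:=c(y),\qquad \rho:=\beta-\alpha,\qquad s:=c(r).
\]
The cost of a pair is the smaller of the costs of its members. Therefore
\begin{align}
  G(t)&=\beta P(t)+\alpha Q(t)\ge0,\label{eq:Gt}\\
  G(r)&\le\bigl(\beta-\min\{s,\alpha\}\bigr)P(r)
        +\bigl(\alpha-\min\{s,\beta\}\bigr)Q(r).\label{eq:Gr}
\end{align}
If $s\ge\beta$, then $G(r)\le\rho\,(P(r)-Q(r))\le0$ by Lemma~\ref{lem:four}, and
we are done. So let $s<\beta$. Since $\beta\le t$, this means that $s=|r-t|$
and $r>0$. With $h:=\max\{\alpha-s,0\}$, inequality~\eqref{eq:Gr} reads
\begin{equation}\label{eq:near}
  G(r)\le(\rho+h)P(r)+(\alpha-s)Q(r).
\end{equation}

Let $J:=[t-\alpha,t+\alpha]$. Every function $f$ that is nonnegative and
concave on $J$ satisfies
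\begin{equation}\label{eq:tent}
  h\,f(r)\le\alpha\,f(t).
\end{equation}
This is clear if $h=0$. Otherwise $r\in J$, and $t$ is a convex combination of
$r$ and an endpoint of $J$ in which $r$ has weight
$\alpha/(\alpha+s)\ge h/\alpha$.

The interior of $J$ avoids $0,x,y,z$, so $P$ and $Q$ are concave on $J$. If
$\rho=0$, then~\eqref{eq:near} and~\eqref{eq:tent} give
$G(r)\le h\,(P+Q)(r)\le\alpha\,(P+Q)(t)=G(t)$.

If $\rho>0$, then $\alpha<t$. Hence $x=t\pm\alpha$ is positive and
$d(x,\{0,y,z\})\ge\beta-\alpha=\rho$, so Lemma~\ref{lem:linear} applies.
Substitute $\rho P(v)=|v-x|L(v)$ into~\eqref{eq:near} and~\eqref{eq:Gt}, and use
$(\alpha-s)(Q-L)(r)\le h\,(Q-L)(r)$. The result is
\begin{align*}
  G(r)&\le h\,(P+Q-L)(r)+\bigl(|r-x|+\alpha-s\bigr)L(r),\\
  G(t)&=\alpha\,(P+Q-L)(t)+2\alpha\,L(t).
\end{align*}
We compare these lines term by term. As $x$ is an endpoint of $J$, the function
$L$ is affine on $J$. So $P+Q-L$ is nonnegative and concave there,
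and~\eqref{eq:tent} handles the first terms. For the second terms, if $t$ lies
between $r$ and $x$, then $|r-x|+\alpha-s=2\alpha$, and $L(r)\le L(t)$ because
$\min\{r,x\}\le\min\{t,x\}$. If not, then
$|r-x|+\alpha-s=|\alpha-s|+\alpha-s=2h$, and~\eqref{eq:tent} applies with $f=L$.
This proves Lemma~\ref{lem:peak} and Theorem~\ref{thm:three}.\qed

\section{Social cost approximation for \texorpdfstring{$\RAV_k$}{RAVk}}
\label{sec:approx}

Fix $k\ge2$, a profile $\bx$, and an optimal facility set $F^*$. Let
$o_i:=d(x_i,F^*)$. Sending each agent to her nearest point of $F^*$, with ties
broken to the left, splits $N$ into at most $k$ \emph{clusters}, each
consecutive on the line. Agents $i,j$ in the same cluster satisfy
$|x_i-x_j|\le o_i+o_j$. For $a,i\in N$, define the charge
\[
  b_i^a:=
  \begin{cases}
    o_i+o_a&\text{if $i$ and $a$ are in the same cluster,}\\
    2o_i&\text{otherwise.}
  \end{cases}
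\]
In both cases $b_i^a+b_a^i=2(o_i+o_a)$, and so
\begin{equation}\label{eq:charges}
  \frac1n\sum_{a\in N}\sum_{i\in N}b_i^a=2\OPT_k(\bx).
\end{equation}

\subsection{A group of \texorpdfstring{$k+1$}{k+1} agents}

\begin{lemma}[Charging one group]\label{lem:group}
Let $T$ be a set of $k+1$ agents containing $a$. For $i\in T$, put
$w_i:=\Delta(\bx_{T\setminus\{i\}})$ and $d_i:=d(x_i,\bx_{T\setminus\{i\}})$.
Then
\[
  \sum_{i\in T\setminus\{a\}}w_id_i
  \le(2k-2)\sum_{i\in T\setminus\{a\}}w_ib_i^a.
\]
\end{lemma}

\begin{proof}
Let $w:=\Delta(\bx_T)$. By Lemma~\ref{lem:insert}, $w\le w_id_i\le2w$ for all
$i\in T$, and $w_id_i=w$ for the leftmost and rightmost members. If $w=0$ the
left side vanishes, so assume that the locations in $T$ are distinct.

Suppose that the cluster of $a$ contains another member of $T$. Then it contains
a member $j$ adjacent to $a$ in $T$, and $w\le w_jd_j\le w_jb_j^a$. As
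$|T|\ge3$, one of the two extreme members is neither $a$ nor $j$. The left side
is therefore at most $w_jd_j+(2k-3)w\le(2k-2)w_jb_j^a$.

Otherwise, by the pigeonhole principle, two members $i,j$ share a cluster that
does not contain $a$. Then $0<d_i,d_j\le o_i+o_j$, so
\[
  w_ib_i^a+w_jb_j^a\ge\frac{w}{o_i+o_j}\,(2o_i+2o_j)=2w.
\]
The left side is at most $k\cdot2w$, and $k\le2k-2$.
\end{proof}

\subsection{Summing over groups and anchors}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The fallback rule has social cost zero, so assume it is not used. Fix the
anchor $a$, and let $D_a$ be the total weight of its lottery. Choosing a
selected set $S$ and an agent $i\notin S\cup\{a\}$ is the same as choosing
$T=S\cup\{a,i\}$ and $i\in T\setminus\{a\}$. Summing Lemma~\ref{lem:group} over
$T$ thus gives
\[
  \sum_S\Delta(x_a,\bx_S)\,\SC\bigl(\bx,\bx_{S\cup\{a\}}\bigr)
  \le(2k-2)\sum_S\Delta(x_a,\bx_S)\sum_{i\notin S\cup\{a\}}b_i^a
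  \le(2k-2)\,D_a\sum_{i\in N}b_i^a.
\]
Divide by $D_a$, average over $a$, and apply~\eqref{eq:charges}.
\end{proof}

\section{The truthfulness boundary}\label{sec:boundary}

An agent who shares her location with a crowd is never selected together with
a member of that crowd. A small misreport gives such selections positive
weight, and they cost her nothing. We first give a condition under which this
pays, and then meet it for every $k\ge4$. Throughout, $m:=k-2$.

\subsection{A criterion for manipulability}

\begin{lemma}[Stepping out of a crowd]\label{lem:criterion}
Let $k\ge3$, and let $Y_0$ be a finite list of reports different from $1$. Put
\[
  V_j:=\sum_{S\in\binom{Y_0}j}\Delta_0(1,S),\qquad
  A_0:=\sum_{S\in\binom{Y_0}{m+1}}\Delta_0(S)\,d(1,\{0\}\cup S).
\]
If $A_0V_{m-1}>V_m^2$, then $\RAV_k$ is manipulable.
\end{lemma}

\begin{proof}
In the setting of Section~\ref{sec:fixed}, take $t=1$ and $r=1+1/M$, and let $Y$
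consist of $Y_0$ and a crowd of $M$ agents at $1$. A selection of positive weight
contains at most one member of the crowd, and it costs the deviating agent
nothing if it contains one. Hence $A=A_0>0$, which forces $Z>0$, and
$U(t)=V_m$. As $M\to\infty$, we also have $Z/M\to V_m$, $MB(r)\to V_m$, and
\[
  U(r)=\sum_{S\in\binom{Y_0}m}\Delta_0(r,S)
       +M\sum_{S\in\binom{Y_0}{m-1}}\Delta_0(1,r,S)
  \longrightarrow V_m+V_{m-1},
\]
since the factor $M$ cancels the gap $r-1$. The left side of~\eqref{eq:ic}
therefore tends to $A_0V_{m-1}$ and the right side to $V_m^2$. Fix $M$ so large
that~\eqref{eq:ic} fails. Given the anchor at $0$, the misreport then saves some
amount $\delta>0$.

Now add more agents at $0$. Whichever agent at $0$ is the anchor, the others at
$0$ occur only in selections of weight zero, so the saving is still $\delta$.
The number of remaining anchors does not change. If one of them reports $p$,
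the deviating agent pays at most $|1-p|$, and so loses at most that much. With
enough agents at $0$, her average saving over all anchors is positive.
\end{proof}

\subsection{One construction for all \texorpdfstring{$k\ge4$}{k >= 4}}

\begin{theorem}\label{thm:fail}
If $k\ge4$, then $\RAV_k$ is manipulable.
\end{theorem}

\begin{proof}
For a large integer $q$, let $Y_0$ consist of $q$ agents at $2$ and, for each
$i=1,\dots,q$, a group of $q^i$ agents at $-q^{-i}$. Let $W_j$ be the sum of
$\Delta_0(S)$ over all choices $S$ of $j$ negative reports, so $W_0=1$. A choice
of positive volume uses $j$ different groups. Group $i$ offers $q^i$ agents, and
the gap to the right of the chosen one lies between $(1-1/q)q^{-i}$ and
$q^{-i}$. Thus
\[
  (1-1/q)^j\binom qj\le W_j\le\binom qj,
\]
and $W_j\sim q^j/j!$ for fixed $j$ as $q\to\infty$.

At most one report at $2$ can be used. It contributes a gap of $1$ in $V_j$ and
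a gap of $2$ in $A_0$, and every distance $d(1,\{0\}\cup S)$ in $A_0$ equals
$1$. So, for $j\ge1$,
\[
  V_j=W_j+qW_{j-1}\sim\frac{(j+1)\,q^j}{j!},\qquad
  A_0=W_{m+1}+2qW_m\sim\frac{(2m+3)\,q^{m+1}}{(m+1)!}.
\]
It follows that
\[
  \frac{A_0V_{m-1}}{V_m^2}\longrightarrow\frac{m^2(2m+3)}{(m+1)^3}
  =1+\frac{m^3-3m-1}{(m+1)^3}.
\]
For $m\ge2$ we have $m^3\ge4m>3m+1$. The limit then exceeds $1$, and
Lemma~\ref{lem:criterion} applies once $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Theorems~\ref{thm:three} and~\ref{thm:fail} cover $k\ge3$. For $k=1$, an agent's
report matters only when she is the anchor, and then the truth costs her
nothing.

The case $k=2$ is the Proportional Mechanism~\cite{Lu}, and it also follows
from~\eqref{eq:suff}. With $s=c(r)$, that condition reads
\[
  \sum_{y\in Y}|y|\,|r|\,\bigl(c(y)-s\bigr)\le\sum_{y\in Y}|y|\,t\,c(y).
\]
It holds term by term. This is clear if $s\ge c(y)$. If $s<c(y)\le t$, then
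$s=|r-t|$, and $|r|(c(y)-s)\le(t+s)(c(y)-s)\le t\,c(y)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two halves of Theorem~\ref{thm:boundary} turn on the same inequality.
Take $x=1$ and $\rho=d(1,\{0,y,z\})$ in~\eqref{eq:centre}, and sum over the pairs
$y,z$ in $Y_0$. For $m=1$ this gives $A_0V_{m-1}\le V_m^2$, which is the
inequality that Section~\ref{sec:boundary} violates for every $m\ge2$.

\paragraph{The rule without an anchor.}
Our proof uses the anchor to reduce truthfulness to a statement about three
other reports. We do not know whether a similar concavity comparison gives a
short proof of Jia's three-facility theorem~\cite{Jia}.

\paragraph{Four or more facilities.}
Theorem~\ref{thm:fail} concerns only $\RAV_k$. To our knowledge, it is still open
whether some other truthful mechanism has a ratio independent of $n$ when
$k\ge4$.

\begin{thebibliography}{9}

\bibitem{AMS}
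H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Anchoring for truthfulness: The Random-Anchor Volume mechanism for
multi-facility location. arXiv:2608.16550, 2026.

\bibitem{Survey}
H.~Chan, A.~Filos-Ratsikas, B.~Li, M.~Li, and C.~Wang.
Mechanism design for facility location problems: A survey.
In \emph{Proceedings of IJCAI}, 2021.

\bibitem{DRVW}
A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang.
Matrix approximation and projective clustering via volume sampling.
\emph{Theory of Computing}, 2:225--247, 2006.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}, second edition. Cambridge University Press, 2013.

\bibitem{Jia}
J.~Jia.
Product gap mechanisms for multi-facility location. arXiv:2608.19633, 2026.

\bibitem{Lu}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A. Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{Proceedings of ACM EC}, 2010.

\bibitem{MP}
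M.~Ma and B.~Peng.
Breaking the 4-approximation barrier in strategyproof two-facility location.
arXiv:2608.09061, 2026.

\bibitem{Moulin}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35:437--455, 1980.

\bibitem{PT}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\end{thebibliography}

\end{document}
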